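\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,textwidth=435pt,textheight=660pt]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fj{\mathfrak j}\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\fz{\mathfrak z}
\def\cC{\mathscr C}\def\Rt{\mathcal R}\def\Ht{\mathcal H}\def\Pt{\mathcal P}
\def\bG{\mathbf G}\def\bX{\mathbf X}\def\bO{\mathbf O}\def\bB{\mathbf B}
\def\ds{\mathrm{ds}}\def\cusp{\mathrm{cusp}}
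\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}\def\tr{\mathrm{tr}}
\def\SO{\mathrm{SO}}\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}
\def\Re{\mathrm{Re}\,}

\title{Cusp forms for reductive symmetric spaces\\ of higher split rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To each Cartan subspace of a reductive symmetric space $G/H$ with quasi-split centralizer we attach a parabolic subgroup, and we prove that Harish-Chandra Schwartz functions are absolutely integrable over the orbits of its unipotent radical through the base point. If all non-compact Cartan subspaces have quasi-split centralizers, the functions whose integrals vanish form exactly the discrete part of the Schwartz space. There is no restriction on the rank. We also show that in general no family of convergent integrals over unipotent radicals has its kernel inside the discrete part.
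\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article concerns the description of the discrete spectrum of a reductive symmetric space by the vanishing of absolutely convergent integrals. We obtain such a description for a large class of spaces of arbitrary rank, and we show that none exists in general.

The model is a theorem of Harish-Chandra \cite{HC}. A Schwartz function on a real reductive group is integrable over the unipotent radical of every parabolic subgroup. It lies in the closed span of the matrix coefficients of the discrete series if and only if, for proper parabolic subgroups, all translates of these integrals vanish.

For a symmetric space $X=G/H$ and a parabolic subgroup $Q$ with unipotent radical $N$, the corresponding integral is
$$
\Rt_Q\phi(g)=\int_{N/N\cap H}\phi(gn)\,dn .
$$
It often diverges on the Schwartz space $\cC(X)$. Flensted-Jensen suggested using parabolic subgroups in special position, and this was carried out for real hyperbolic spaces in \cite{AFS}. Van den Ban and Kuit \cite{BK} treated all spaces of split rank one. They proved convergence for the minimal parabolic subgroups which they call $\fh$-compatible, and showed that the common kernel lies in the discrete part $\cC_\ds(X)$. The inclusion can be proper; see \cite{BKS1,BKS2} for further results. In split rank two, Flensted-Jensen and Kuit \cite{FK} settled the spaces $\SL(3,\R)/\SO(1,2)_e$ and $\SL(3,\C)/\mathrm{SU}(1,2)$ and found divergence for $\SL(3,\mathbb H)/\Sp(1,2)$. They asked whether a useful definition of cusp forms is possible in split rank larger than one.

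Our approach is to give each series in the Plancherel decomposition its own parabolic subgroups. The series are indexed by the $\theta$-stable Cartan subspaces $\fb=\ft\oplus\fa_\fb$, where $\ft$ is the compact part and $\fa_\fb$ the split part. Call $\fb$ \emph{quasi-split} if its centralizer in $\fg$ is quasi-split. The half sum of the positive roots of this centralizer is then represented by a hyperbolic element $Y$ of $\fh$. We order the roots first by $Y$ and then by a chamber of $\fa_\fb$, and call the resulting parabolic subgroups \emph{adapted} to $\fb$. If $\fa_\fb$ has maximal dimension, they are $\fh$-compatible in the sense of \cite{BK}. For other $\fb$ they are in general neither minimal nor $\sigma$-parabolic.

Theorem \ref{t:conv} shows that $\Rt_Q$ converges absolutely on $\cC(X)$ whenever $Q$ is adapted to a quasi-split $\fb$. Assume that every $\fb$ with $\fa_\fb\ne0$ is quasi-split, and let $\cC_\cusp(X)$ be the common kernel of the corresponding transforms. Our main result, Theorem \ref{t:main}, is that
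$$
\cC_\cusp(X)=\cC_\ds(X).
$$
The assumption holds for the following spaces, among others, in every rank and signature.
\begin{itemize}
\item All spaces whose Cartan subspaces have abelian centralizers. These include the groups, the spaces $G_\C/G_\R$, and $\GL(n,\R)/\mathrm O(p,q)$, $\mathrm U(p,q)/\mathrm O(p,q)$, $\Sp(2n,\R)/\mathrm U(p,q)$, $\Sp(2n,\R)/\GL(n,\R)$.
\item All complex symmetric spaces.
\item The spaces $\GL(p+q,\R)/\GL(p,\R)\times\GL(q,\R)$ and $\GL(2n,\R)/\Sp(2n,\R)$.
\end{itemize}

The assumption cannot be dropped, whichever parabolic subgroups one uses. The space $\SO(n,3)_e/\SO(n,1)_e\times\SO(2)$ has split rank two and no discrete series, and it satisfies the assumption for $n=2,3$. For $n\ge4$, Theorem \ref{t:nogo} produces non-zero Schwartz functions killed by \emph{every} integral that converges on $\cC(X)$ and is taken over an orbit of the unipotent radical of a proper parabolic subgroup. So for integrals of this kind the question of \cite{FK} has a positive answer under our assumption and a negative answer in general.

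We do not obtain a necessary and sufficient condition. In particular, our assumption excludes some spaces of split rank one covered by \cite{BK}, among them those with non-cuspidal discrete series.

The article is organized as follows. Section 1 recalls the discrete series and the Plancherel theorem, and Section 2 introduces the adapted parabolic subgroups.

Convergence is proved in Section 3, without residue calculus. We first work on the complexification of $X$. There the Fourier transform of \cite{BK} can be identified by means of Flensted-Jensen's method \cite{F1}. We then pass to the real points by resolution of singularities, a device going back to Atiyah \cite{At}.

In Section 4 we show that the discrete series is generated by Poisson transforms from the Levi factor of an adapted $\sigma$-stable parabolic subgroup. This is closely related to Schlichtkrull's determination of its Langlands parameters \cite{S}. As a by-product, the discrete series is detected by degenerate horospheres, as it is by the isotropic lines in the example of Gelfand and Graev \cite{GGV}.

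Section 5 contains the main theorem. The proof that discrete series are cuspidal is a weighted form of the argument in \cite[Thm.~3.6]{BK} and \cite{Kr}. The converse inclusion rests on Section 4. The counterexample is given in Section 6.

\section{Notation and preliminaries}

Let $\bG$ be a connected reductive algebraic group with an involution $\sigma$, both defined over $\R$. Let $G$ be the identity component of $\bG(\R)$ and let $H$ be an open subgroup of $G^\sigma$. We put $X=G/H$ and $x_0=eH$. Fix a Cartan involution $\theta$ commuting with $\sigma$, with fixed group $K$, and write $\fg=\fh\oplus\fq=\fk\oplus\fp$. Fix an invariant form $B$ on $\fg$, preserved by $\sigma$ and $\theta$, such that $-B(\cdot,\theta\,\cdot)$ is positive definite. Positive constants arising from normalizations of measures or from finite coverings are suppressed.

Let $0\neq w\in\wedge^{\dim\fh}\fh$. We define
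$$
\tau(k\exp(Z)x_0)=|Z|\quad(k\in K,\ Z\in\fp\cap\fq),\qquad
\Theta(gx_0)=\|\Ad(g)w\|^{-1/2}.
$$
On each closed Weyl chamber of a maximal abelian subspace of $\fp\cap\fq$, the function $\Theta$ is comparable to $a^{-\rho}$. It therefore agrees with the weight in \cite[Sect.~4]{BK} up to powers of $1+\tau$, and $\Theta^2(1+\tau)^{-d}$ is integrable for large $d$. The Schwartz space $\cC(X)$ is defined by the seminorms
$$
\sup\,\Theta^{-1}(1+\tau)^d|L_u\phi|\qquad(u\in U(\fg),\ d\ge0).
$$
The subspace $\cC_\ds(X)$ is the closure of the span of the $K$-finite vectors in the irreducible subrepresentations of $L^2(X)$. Each such vector is bounded by a multiple of $\Theta e^{-\kappa\tau}$ for some $\kappa>0$; see \cite{B}. For a finite set $\vartheta$ of $K$-types, a subscript $\vartheta$ denotes the sum of the corresponding isotypic components.

A $\theta$-stable Cartan subspace of $\fq$ is written $\fb=\ft\oplus\fa_\fb$, with $\ft\subset\fk$ and $\fa_\fb\subset\fp$. It is called compact if $\fa_\fb=0$. Its centralizer $\fz(\fb)$ in $\fg$ is the sum of $\fb$ and a subalgebra of $\fh$. We write $\rho_\fb$ for the half sum of a positive system of $\fz(\fb)_\C$.

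The characters of the algebra $\D(X)$ of invariant differential operators are the maps $D\mapsto\gamma(D:\Lambda)$, where the \emph{parameter} $\Lambda\in\fb_\C^*$ is determined up to the Weyl group of $\fb$. The associated infinitesimal character is $\Lambda+\rho_\fb$.

\subsection{The discrete series}

The space $\cC_\ds(X)$ is non-zero if and only if there is a compact Cartan subspace $\ft$. Assume this, put $T=\exp\ft$, and fix a positive system for the roots of $\ft$ in $\fk_\C$, with half sum $\rho_c$. Let $\Lambda\in i\ft^*$ be dominant for this system and regular for the roots of $\ft$ in $\fg_\C$. Let $\rho_\Lambda$ be the half sum of the $\Lambda$-positive roots in $\fg_\C$. Both half sums are taken with multiplicities. We put
$$
\mu_\Lambda=\Lambda+\rho_\Lambda-2\rho_c,
$$
and call $\Lambda$ \emph{admissible} if $\mu_\Lambda$ lifts to a character of $T/T\cap H$.

\begin{Thm}[\cite{F2,OM,V2}]\label{t:ds}
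The space of $K$-finite vectors in $\cC_\ds(X)$ is a direct sum of $(\fg,K)$-modules $A_\Lambda$, with $\Lambda$ admissible, having the following properties.
\begin{enumerate}
\item[(a)] $A_\Lambda$ is irreducible or zero, and $\D(X)$ acts on it with parameter $\Lambda$.
\item[(b)] The restriction to $\ft$ of the highest weight of any $K$-type of $A_\Lambda$ is $\mu_\Lambda$ plus a sum of $\Lambda$-positive roots.
\item[(c)] If $\mu_\Lambda$ is dominant for $K$, then $A_\Lambda$ contains a function of $K$-type $\mu_\Lambda$ whose restriction to $K/K\cap H$ is the zonal spherical function of that type.
\end{enumerate}
Moreover, $\cC_\ds(X)_\vartheta$ is finite dimensional.
\end{Thm}

\subsection{The Plancherel theorem}

Let $\fb=\ft\oplus\fa_\fb$ be a $\theta$-stable Cartan subspace, and choose a chamber for the roots of $\fa_\fb$ in $\fg$. Let $\fa_\fb^{*+}$ be the corresponding open chamber in $\fa_\fb^*$. Let $P=MA_\fb N_P$ be the identity component of the associated parabolic subgroup. Here $M$ is the identity component of the common kernel of those real characters of the centralizer of $\fa_\fb$ which $\sigma$ inverts. Then $\ft$ is a compact Cartan subspace for $X_M=M/M\cap H$.

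For a $K\cap M$-finite $\psi\in\cC_\ds(X_M)$ and $f\in C_c^\infty(X)$ we put
\begin{equation}\label{e:eis}
e(\psi:\lambda)f=\int_{X_M}\overline{\psi(m)}\int_{A_\fb}a^{\rho_P-\lambda}\int_{N_P}f(man)\,dn\,da\,dm .
\end{equation}
This is the pairing of $f$ with an Eisenstein integral. It converges absolutely for $\Re\lambda$ far in $\fa_\fb^{*+}$, even if $\psi$ is replaced by any function of exponential growth. Indeed, a regular function on the open orbit extends to $X$ after multiplication by a power of a $P$-eigenfunction. On the support of $f$, the coordinate $m$ is therefore bounded by a fixed character of $a$.

The following is part of the Plancherel theorem of Delorme and of van den Ban and Schlichtkrull.

\begin{Thm}[\cite{D1,CD,D2,BS}]\label{t:pl}
Let $\vartheta$ be a finite set of $K$-types.
\begin{enumerate}
\item[(a)] For $f\in C_c^\infty(X)_\vartheta$, the function \eqref{e:eis} extends meromorphically to $\fa_{\fb\C}^*$. There is a dense open subset of $i\fa_\fb^*$ on which these functions are regular and $e(\psi:\lambda)$ extends to a continuous family of continuous functionals on $\cC(X)_\vartheta$.
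\item[(b)] A function $\phi\in\cC(X)_\vartheta$ lies in $\cC_\ds(X)$ if all its $K$-translates are annihilated by these functionals, for all non-compact $\fb$, all chambers and all $\psi$.
\item[(c)] $\cC(X)_\vartheta$ is the sum of $\cC_\ds(X)_\vartheta$ and finitely many spaces of wave packets. Each of these is attached to a non-compact $\fb$ and a parameter $\Lambda\in i\ft^*$ of the discrete series of $X_M$. It is the image of a continuous map $\alpha\mapsto\phi_\alpha$, defined on the Schwartz functions on $i\fa_\fb^*$, such that
$$
D\phi_\alpha=\phi_{\gamma(D:\Lambda+\cdot)\alpha}\qquad(D\in\D(X)).
$$
Every discrete series of every $X_M$ gives a non-zero such map for some $\vartheta$.
\end{enumerate}
\end{Thm}

\section{Radon transforms}

\subsection{Adapted parabolic subgroups}

In this section and the next, $\fb$ is a $\theta$-stable Cartan subspace which is \emph{quasi-split}. This means that $\fz(\fb)_\C$ has a Borel subalgebra defined over $\R$. Choose one containing a $\theta$-stable Cartan subalgebra $\fj\supset\fb$, and use it to define $\rho_\fb$. Then
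$$
\rho_\fb=B(Y,\cdot\,)\qquad\text{with}\quad Y\in\fj\cap\fp\cap\fh .
$$
No root of $\fz(\fb)_\C$ vanishes on $Y$.

Let $L$ be the identity component of the centralizer of $\R Y+\fa_\fb$. The centralizer of $\fb$ in $\fl$ is the abelian algebra $\fj$. Let $Y'\in\fp\cap\fh$ be central in $\fl$ and positive on every root that is positive on $Y$. One may always take $Y'=Y$. Choose a chamber in $\fa_\fb$ and an element $V$ in it. For $i,j\in\{+,0,-\}$ let $\fn_{i,j}$ be the sum of the joint eigenspaces of $\ad\,Y'$ and $\ad\,V$ whose eigenvalues have signs $i$ and $j$. Then $\fn_{0,0}=\fl$ and $\sigma\fn_{i,j}=\fn_{i,-j}$.

\begin{Defi}
We put
$$
\fn=\fn_{+,+}\oplus\fn_{+,0}\oplus\fn_{+,-}\oplus\fn_{0,+},\qquad Q=LN .
$$
The group $Q$, and the parabolic subgroup of which it is the identity component, are said to be \emph{adapted} to $\fb$ and the chamber.
\end{Defi}

The freedom in $Y'$ is not needed below. We allow it because it includes Harish-Chandra's choice for the group. Note that $Q\cap M$ is $\sigma$-stable and adapted to the compact Cartan subspace $\ft$ of $X_M$, with nilradical $\fn_{+,0}$.

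We write $X_L=L/L\cap H$. This is the product $X_L^1\times A_\fb$, where $X_L^1$ is the symmetric space of $L\cap M$. We denote by $l^\lambda$ the character of the second factor given by $\lambda\in\fa_\fb^*$. The functions $\Theta_L$ and $\tau_L$ on $X_L$, and $\tau_L^1$ on $X_L^1$, are defined as in Section 1.

\subsection{Invariance of integrals}

Since $Y$ is central in $\fl$, there is a positive character $l\mapsto l^{\rho_\fb}$ of $L$ with differential $B(Y,\cdot\,)$. We put
$$
\delta(l)=\big|\det\Ad(l)|_{\fn}\big|^{1/2}\,l^{-\rho_\fb}.
$$

\begin{Lemma}\label{l:mod}
For $l\in L\cap H$ we have $\big|\det\Ad(l)|_{\fn/\fn\cap\fh}\big|=\delta(l)$.
\end{Lemma}

\begin{proof}
The action of $L\cap H$ on $\fn_{0,+}$ is unimodular, because $\sigma$ identifies this module with its dual. Let $\fn_1$ be the sum of the positive eigenspaces of $\ad\,Y$. On the remaining part of $\fn$, the operator $\ad\,V$ is invertible and interchanges the intersections with $\fh$ and $\fq$. It therefore suffices to show that
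\begin{equation}\label{e:trace}
\tr(\ad Z|_{\fn_1\cap\fh})-\tr(\ad Z|_{\fn_1\cap\fq})=2B(Y,Z)
\end{equation}
for all $Z$ in the centralizer $\fh^Y$ of $Y$ in $\fh$. We may complexify.

Suppose that $Z$ commutes with $Z'\in\fb$. Then $\ad Z'$ is invertible on its image in $\fn_1$ and interchanges the $\fh$- and $\fq$-parts. So the left side of \eqref{e:trace} may be computed in the centralizer of $Z'$. Taking $Z'$ generic proves \eqref{e:trace} for $Z\in\fj\cap\fh$.

The space $\fh^Y$ is spanned by $\fj\cap\fh$ and its intersections with the centralizers of the root hyperplanes in $\fb$. This reduces us to irreducible pairs of rank one; for ideals contained in $\fh$ the identity is the definition of $Y$. Both sides are characters of the reductive algebra $\fh^Y$, so it is enough to compare them on a Cartan subalgebra of $\fh$ containing $\fj\cap\fh$.

For $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\mathfrak{sl}_2)$ and $(\mathfrak{so}_{2m},\mathfrak{so}_{2m-1})$, the space $\fj\cap\fh$ is itself such a Cartan subalgebra. Four cases remain. In the standard coordinates of $\fh$, the table lists $Y$ and the sums of the $Y$-positive weights in $\fh$ and in $\fq$.
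$$
\begin{array}{c|c|c|c}
(\fg,\fh)&Y&\fh&\fq\\ \hline
(\mathfrak{sl}_m,\mathfrak{gl}_{m-1})&(y_i)&(2y_i+\operatorname{sgn}y_i)&(\operatorname{sgn}y_i)\\
(\mathfrak{so}_{2m+1},\mathfrak{so}_{2m})&(m-\frac32,\dots,\frac12,0)&(2m-2,\dots,2,0)&(1,\dots,1,0)\\
(\mathfrak{sp}_{2m},\mathfrak{sp}_{2m-2}\oplus\mathfrak{sp}_2)&(m-2,\dots,1,\frac12;\frac12)&(2m-2,\dots,4,2;2)&(2,\dots,2,1;1)\\
(\mathfrak f_4,\mathfrak{so}_9)&\frac14(9,7,3,1)&(7,5,3,1)&\frac12(5,3,3,1)
\end{array}
$$
In the first row, the $y_i$ are $\frac{m-3}2,\frac{m-5}2,\dots,-\frac{m-3}2$ together with one additional zero. In every row the difference of the last two columns is $2Y$.
\end{proof}

By the lemma, the Harish-Chandra transform
$$
\Ht_Q\phi(l)=\delta(l)\,\Rt_Q\phi(l)
$$
is a function on $X_L$ wherever it converges. The functional $\phi\mapsto\int_{X_L}\Ht_Q\phi$ is a $Q$-semi-invariant measure on the orbit $Qx_0$. The square of $\delta$ is the absolute value of an algebraic character. Hence this measure is $|\omega|^{1/m}$, where $\omega$ is a nowhere vanishing semi-invariant section, defined over $\R$, of the $m$-th power of the canonical bundle of the complexified orbit $\bO$.

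\begin{Lemma}\label{l:fub}
Put $N'=\exp\fn_{-,+}$ and $N_M=\exp\fn_{+,0}$. For every non-negative measurable $f$ on $X$,
$$
\int_{N_M/N_M\cap H}\int_{N_P}f(gnn_P)\,dn_P\,dn=\int_{N'}\Rt_Qf(gn')\,dn' .
$$
\end{Lemma}

\begin{proof}
Let $N_1=\exp(\fn_{+,0}\oplus\fn_{+,+}\oplus\fn_{0,+})$. Since $\sigma\fn_{+,+}=\fn_{+,-}$, the orbit of $N_1$ in $N/N\cap H$ is open. Being an orbit of a unipotent group, it is also closed. Its stabilizer is $N_M\cap H$. Thus $\Rt_Q$ is the integral over $N_1/N_M\cap H$. Now use the decomposition $N_MN_P=N'N_1$.
\end{proof}

\section{Convergence}

\subsection{The complexified space}

Let $\bX$ be the quotient of $\bG(\C)$ by the identity component of $\bG(\C)^\sigma$. We regard it as a real reductive symmetric space, with maximal compact subgroup $U$ having Lie algebra $\fk+i\fp$. The roles of the spaces $\fa$ and $\fa_\fq$ of \cite{BK} are played by
$$
\fj_\R=i(\fj\cap\fk)+(\fj\cap\fp),\qquad\fb_\R=i\ft+\fa_\fb .
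$$
The weight of $\bX$ is $\Theta_\bX(gx_0)=\|\Ad(g)w\|^{-1}$, the square of the natural extension of $\Theta$.

By \cite{F1}, the $U$-invariant eigenfunctions of $\D(\bX)$ are the multiples of
$$
\Phi_\lambda(uax_0)=\varphi_{-\lambda/2}(a^2)\qquad(u\in U,\ a\in\exp\fb_\R).
$$
Here $\varphi_\lambda$ is the spherical function of the real form of $\bG$ whose Cartan involution is $\sigma$. For real $\lambda$, Harish-Chandra's estimates of $\varphi_0$ give
\begin{equation}\label{e:sph}
c\,e^{-|\lambda|\tau}\,\Theta_\bX\le\Phi_\lambda\le C\,e^{|\lambda|\tau}(1+\tau)^d\,\Theta_\bX .
\end{equation}

\begin{Lemma}\label{l:complex}
Let $\bB$ be a Borel subgroup of $\bG(\C)$ containing $\exp\fj_\C$, whose roots include the positive roots of $\fz(\fb)_\C$ and are all non-negative on $Y$. Let $\mathcal C$ be an open Weyl chamber in $\fb_\R^*$. Assume that a root $\alpha$ of $\bB$ is positive on $\mathcal C$ whenever $-\sigma\alpha$ is also a root of $\bB$. Then for each $\lambda\in\mathcal C$ there is a constant $0<C(\lambda)<\infty$ such that
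\begin{equation}\label{e:complex}
\int_{\exp\fb_\R}a^{\rho_\bB-\lambda}\,\Rt_\bB f(a)\,da=C(\lambda)\int_\bX f\,\Phi_\lambda
\end{equation}
for all non-negative continuous $U$-invariant functions $f$.
\end{Lemma}

\begin{proof}
In the terminology of \cite{BK}, the hypotheses say that $\bB$ is $\fh$-compatible and that $\Sigma(\bB,\sigma\theta)\subset\Sigma(P_0)$, where $P_0$ is the minimal $\sigma$-parabolic subgroup attached to $\mathcal C$. The group $P_0$ has a single open orbit on $\bX$. The results of \cite{BK} that we quote hold in any rank.

Let $f\ge0$ be smooth and compactly supported. By \cite[Props.~6.4 and 5.7]{BK}, the left side of \eqref{e:complex} converges for $\Re\lambda$ far in $\mathcal C$. There it equals a $C$-function times the pairing of $f$ with the normalized $U$-invariant Eisenstein integral. By \cite[Prop.~7.16]{BK}, this $C$-function is holomorphic on the tube $\mathcal C+i\fb_\R^*$.

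The normalized Eisenstein integral is a multiple of $\Phi_\lambda$. Comparison of the leading asymptotic terms shows that it is $\Phi_\lambda$ divided by Harish-Chandra's $c$-function at $\lambda/2$. The reciprocal of the $c$-function is holomorphic on the tube. Hence \eqref{e:complex} holds far in the chamber, with $C(\lambda)$ holomorphic on the whole tube.

The left side is the Laplace transform of a positive measure. By Landau's theorem, such a transform is singular at any point where a real line leaves its domain of convergence. It therefore converges on all of $\mathcal C$, and \eqref{e:complex} holds there. Positivity of $C(\lambda)$ is clear, and general $f$ follow by monotone convergence.
\end{proof}

We use the subscript $\C$ for the objects of Section 2 formed on the complexified spaces.

\begin{Cor}\label{c:complex}
For $\lambda\in\fa_\fb^{*+}$, $\kappa>|\lambda|$ and $\varepsilon>0$,
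$$
\int_{\bX_L}\Theta_{\bX_L}(l)\,e^{-\varepsilon\tau_L^1(l)}\,l^{-\lambda}\,\Ht_{Q_\C}\big(\Theta_\bX e^{-\kappa\tau}\big)(l)\,dl<\infty .
$$
\end{Cor}

\begin{proof}
Choose a generic $V'\in i\ft$ and order the roots of $\fj$ lexicographically by $Y'$, $V$, $V'$. This defines a Borel subgroup $\bB=\bB_LN_\C$ of $Q_\C$. Let $\mathcal C$ be the chamber defined lexicographically by $V$, $V'$. If $\alpha$ and $-\sigma\alpha$ are both positive, then $\alpha(Y')=0$. Hence Lemma \ref{l:complex} applies to $(\bG,\bB)$. It also applies to $(L_\C,\bB_L)$, since the centralizer of $\fb$ in $\fl$ is abelian.

For $a\in\exp\fb_\R$ we have
$$
a^{\rho_\bB}\Rt_\bB f(a)=a^{\rho_{\bB_L}}\Rt_{\bB_L}(\Ht_{Q_\C}f)(a).
$$
Applying the lemma to both sides gives, for $\nu\in\mathcal C$,
$$
C_L(\nu)\int_{\bX_L}\Ht_{Q_\C}f\cdot\Phi^L_\nu=C(\nu)\int_\bX f\,\Phi_\nu .
$$
Take $\nu=\lambda+\lambda'$, where $\lambda'$ is a small positive multiple of $B(V',\cdot\,)$, and take $f=\Theta_\bX e^{-\kappa\tau}$. The right side is finite by \eqref{e:sph}. On the left, $\Phi^L_\nu$ is the product of $l^{-\lambda}$ and the function $\Phi_{\lambda'}$ of $\bX_L^1$. The lower bound in \eqref{e:sph} now gives the result.
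\end{proof}

\subsection{Passage to the real points}

\begin{Lemma}\label{l:transfer}
Let $\bO$ be a smooth irreducible variety over $\R$. Let $\omega$ be a nowhere vanishing section of the $m$-th power of its canonical bundle, and let $F_0,\dots,F_r$ be nowhere vanishing regular maps from $\bO$ to vector spaces, all defined over $\R$. Assume $\|F_0\|\ge1$. Put $\Psi=\prod_{i\geq1}\|F_i\|^{s_i}$, with $s_i\in\R$.
\begin{enumerate}
\item[(a)] If $\int_{\bO(\C)}\Psi^2|\omega|^{2/m}<\infty$, then $\int_{\bO(\R)}\Psi\,|\omega|^{1/m}<\infty$.
\item[(b)] If $\int_{\bO(\C)}\Psi^2\|F_0\|^{-\varepsilon}|\omega|^{2/m}<\infty$ for all $\varepsilon>0$, then
$$
\int_{\bO(\R)}\Psi\,(1+\log\|F_0\|)^{-d}\,|\omega|^{1/m}<\infty\qquad(d>\dim\bO).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
By \cite{Hi} there is a smooth compactification of $\bO$ over $\R$, with normal crossing boundary, on which each $F_i$ extends to a morphism into projective space. Near a boundary point, $\|F_i\|$ is then comparable to the absolute value of a monomial in the local equations of the boundary. For each complex boundary component $E$, put
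$$
a_E=1+\tfrac1m\operatorname{ord}_E\omega+\sum_{i\ge1}s_i\operatorname{ord}_EF_i .
$$
The complex integral in (a) converges if and only if all $a_E$ are positive.

At a real point, the local boundary components are real or occur in conjugate pairs. In suitable local coordinates the real integrand is comparable to
$$
\prod_j|x_j|^{a_{E_j}-1}\prod_k|z_k|^{2a_{E_k}-2}\qquad(x_j\in\R,\ z_k\in\C)
$$
times Lebesgue measure. This proves (a).

Under the hypothesis of (b), all $a_E$ are non-negative, and $a_E=0$ only if $F_0$ has a pole along $E$. The function $1+\log\|F_0\|$ dominates the absolute logarithms of the corresponding coordinates, and (b) follows.
\end{proof}

\begin{Thm}\label{t:conv}
Let $Q$ be adapted to a quasi-split Cartan subspace $\fb$. There are constants $C,d>0$ such that the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\int_{X_L}\Theta_L\,(1+\tau_L)^{-d}\;\Ht_Q\big(\Theta(1+\tau)^{-d}\big)<\infty$.
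\item[(b)] For $\lambda\in\fa_\fb^{*+}$, $\kappa>C|\lambda|$ and $\varepsilon>0$,
$$
\int_{X_L}\Theta_L(l)\,e^{-\varepsilon\tau_L^1(l)}\,l^{-\lambda}\;\Ht_Q\big(\Theta e^{-\kappa\tau}\big)(l)\,dl<\infty .
$$
\item[(c)] The integral $\Rt_Q\phi(g)$ converges absolutely for all $\phi\in\cC(X)$ and $g\in G$. It defines a continuous $G$-map $\cC(X)\to C^\infty(G/N)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We apply Lemma \ref{l:transfer} to the complexified orbit $\bO$ of $Q$, with the form $\omega$ of Section 2. The functions $\Theta$, $\Theta_L$ and $l^{-\lambda}$ are products of real powers of norms of regular maps on $\bO$. Their squares are $\Theta_\bX$, $\Theta_{\bX_L}$ and $l^{-2\lambda}$.

Let $\|gx_0\|$ denote the norm of $g\sigma(g)^{-1}$ in a faithful representation. On both $X$ and $\bX$, this function lies between multiples of two positive powers of $e^\tau$. The same holds on $X_L$ and $X_L^1$. So (b) follows from Corollary \ref{c:complex} and Lemma \ref{l:transfer}(a).

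Taking $\lambda$ small in Corollary \ref{c:complex}, we see that the complex integral remains finite with the weights $e^{-\varepsilon\tau}$ and $e^{-\varepsilon\tau_L}$ and without $l^{-\lambda}$, for every $\varepsilon>0$. Thus (a) follows from Lemma \ref{l:transfer}(b), with $F_0$ the sum of the maps defining the norms on $X$ and $X_L$.

Finally, $\Theta(1+\tau)^{-d}$ changes by a bounded factor under translation by a compact subset of $G$. By (a), its Radon transform is therefore finite everywhere and locally bounded. Hence $\Rt_Q$ maps $\cC(X)$ continuously and equivariantly into $C(G/N)$. Since $G$ acts smoothly on $\cC(X)$, we obtain (c).
\end{proof}

\section{Poisson transforms and the discrete series}

In this section we make the

\medskip\noindent
{\bf Assumption:} \emph{$X$ has a compact Cartan subspace $\ft$, and $\ft$ is quasi-split.}
\medskip

Let $Q=LN$ be adapted to $\ft$. It is $\sigma$-stable, and $\ft$ is a compact Cartan subspace for $X_L$ as well.

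Let $\xi$ be an irreducible subrepresentation of $L^2(X_L)$. Let $I(\xi)$ be the space of $K$-finite functions $u:K\to\xi$ with $u(kk')=\xi(k')^{-1}u(k)$ for $k'\in K\cap L$. We define the Poisson transform $\Pt u$ by
\begin{equation}\label{e:poisson}
\langle f,\Pt u\rangle=\int_K\int_{X_L}\Ht_Q\big(f(k\,\cdot\,)\big)(l)\;\overline{u(k)(l)}\;dl\,dk .
\end{equation}
The values of $u$ lie in $\cC(X_L)$. By Theorem \ref{t:conv}(a), the functional \eqref{e:poisson} is therefore continuous on $\cC(X)$.

The space $I(\xi)$ is the Harish-Chandra module of a representation induced from $Q$, and $\Pt$ is a map of $(\fg,K)$-modules. Since $Q\cap H$ has finite index in a parabolic subgroup of $H$, we have $H=(K\cap H)(Q\cap H)$. Fubini's theorem for the two fibrations of $G/Q\cap H$, as in \cite[Prop.~6.4]{BK}, shows that $\Pt u$ is a smooth function given by an integral over $K\cap H$. In particular,
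\begin{equation}\label{e:value}
\Pt u(x_0)=\int_{K\cap H}u(k)(x_0)\,dk .
\end{equation}

\begin{Lemma}\label{l:diff}
For $D\in\D(X)$ there is a $D_L\in\D(X_L)$ such that $\Ht_Q\circ D=D_L\circ\Ht_Q$ on $C_c^\infty(X)$, and $\gamma(D_L:\cdot\,)=\gamma(D:\cdot\,)$ on $\ft_\C^*$.
\end{Lemma}

\begin{proof}
For $\psi\in C^\infty(X_L)$ let $T_\psi(f)=\int_{X_L}\psi\,\Ht_Qf$. The distributions $T_\psi$ are precisely the $N$-invariant smooth densities on the closed submanifold $Qx_0$. They all transform by the same character under $\exp\R Y$.

The distribution $T_\psi\circ D$ is supported on $Qx_0$, is $N$-invariant, and transforms by that character too. Let $k$ be its transversal order. Its top symbol is $N$-invariant, hence non-zero somewhere on $Lx_0$. The group $\exp\R Y$ fixes $Lx_0$ pointwise. It acts on the normal space to $Qx_0$, which is $\theta\fn\cap\fq$, with strictly negative weights. This forces $k=0$.

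Thus $T_\psi\circ D=T_{\psi'}$, where $\psi\mapsto\psi'$ is local and commutes with $L$. This gives $D_L$, and $D\mapsto D_L$ is an algebra homomorphism.

Composing with the character of $\D(X_L)$ of parameter $\Lambda$, we obtain a character of $\D(X)$, of parameter $\Lambda'$ say. On the center of $U(\fg)$, the map $D\mapsto D_L$ is the Harish-Chandra homomorphism twisted by $\rho_\ft$, by the definition of $\delta$. Hence
$$
\Lambda'+\rho_\ft=s(\Lambda+\rho_\ft)
$$
for some $s$ in the Weyl group of $\fj_\C$ in $\fg_\C$. For generic $\Lambda$ the element $s$ must preserve $\ft_\C^*$, and then $\Lambda'=s\Lambda$. The restriction of such an $s$ belongs to the Weyl group of $\ft$; see \cite[Ch.~VII, Sect.~8]{He}, applied to the Riemannian dual. So $\gamma(D_L:\Lambda)=\gamma(D:\Lambda)$ for generic $\Lambda$, and hence for all $\Lambda$.
\end{proof}

\begin{Lemma}\label{l:L2}
For every $u\in I(\xi)$, the function $\Pt u$ lies in $\cC_\ds(X)$.
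\end{Lemma}

\begin{proof}
We may assume that $\D(X_L)$ acts on $\xi$ with a parameter $\Lambda\in i\ft^*$. We only need the case in which $\Lambda$ is regular for $\fg$, and \emph{from now on we consider only such $\xi$}. By Lemma \ref{l:diff},
\begin{equation}\label{e:eigen}
\langle Df,\Pt u\rangle=\gamma(D:\Lambda)\langle f,\Pt u\rangle\qquad(f\in\cC(X),\ D\in\D(X)).
\end{equation}

Consider a space of wave packets as in Theorem \ref{t:pl}(c), attached to $\fb'=\ft'\oplus\fa_{\fb'}$ and $\Lambda'\in i\ft'^*$. Some root of $\fb'$ vanishes on $\ft'$. Otherwise $\ft'$ would be maximal abelian in $\fk\cap\fq$, hence of the same dimension as $\ft$, contradicting $\fa_{\fb'}\ne0$. So the parameter $\Lambda'+\lambda$ is singular for $\lambda=0$, and it is not real for the other $\lambda\in i\fa_{\fb'}^*$. It is therefore never conjugate to $\Lambda$.

Let $D_1,\dots,D_r$ generate $\D(X)$. The polynomials $p_j(\lambda)=\gamma(D_j:\Lambda'+\lambda)-\gamma(D_j:\Lambda)$ have no common zero on $i\fa_{\fb'}^*$. Dividing by $\sum|p_j|^2$, we can write every Schwartz function $\alpha$ as $\sum p_j\alpha_j$ with $\alpha_j$ Schwartz. By \eqref{e:eigen}, $\langle\phi_\alpha,\Pt u\rangle=0$. Thus the $K$-finite tempered distribution $\Pt u$ annihilates all wave packets. It is then given by an element of a finite dimensional space $\cC_\ds(X)_\vartheta$.
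\end{proof}

\begin{Prop}\label{p:span}
The Poisson transforms $\Pt u$, for $u\in I(\xi)$ and $\xi$ of $\fg$-regular parameter, span the space of $K$-finite vectors in $\cC_\ds(X)$.
\end{Prop}

\begin{proof}
Let $\Lambda$ be admissible and put $\mu=\mu_\Lambda$. We show that $A_\Lambda$ consists of Poisson transforms.

First, $\mu$ is dominant for $K$. Let $\fz(\ft)_\C\oplus\fu$ be the $\theta$-stable parabolic subalgebra defined by $\Lambda$. By admissibility,
$$
\Lambda-\rho_\Lambda=\mu-2\rho(\fu\cap\fp_\C)
$$
lifts to a character of the connected group $Z_G(\ft)$. This group is quasi-split, and $\Lambda$ is strictly positive on the roots of $\fu$. We therefore have a set of $\theta$-stable data in the sense of \cite[Def.~6.5.1]{V1}, with a one-dimensional fine $K\cap Z_G(\ft)$-type. By \cite[Thm.~6.5.9]{V1}, $\mu$ is the highest weight of a lowest $K$-type of the associated standard module. In particular it is dominant.

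Next, the maps $Z\mapsto Z\pm\theta Z$ on $\fn$ commute with $\ft$. So $\ft$ has the same weights on the $\fk$-part and the $\fp$-part of $\fn\oplus\theta\fn$. It follows that $\mu_\Lambda$ is the same whether it is computed for $X$ or for $X_L$. By Theorem \ref{t:ds}(c), the module $A_\Lambda$ of $X_L$ is non-zero. Let $\xi$ be its closure.

Let $E$ be the representation of $K$ with highest weight $\mu$. Let $v_\mu$ be a highest weight vector and $v_H\neq0$ a $K\cap H$-fixed vector. By the Cartan--Helgason theorem, $\langle v_H,v_\mu\rangle\ne0$. The vector $v_\mu$ generates an irreducible $K\cap L$-module $E_L$ of highest weight $\mu$. Let $v_L\in E_L$ be the average of $v_\mu$ over $K\cap L\cap H$. Then
$$
\langle v_H,v_L\rangle=\langle v_H,v_\mu\rangle\neq0 .
$$
By Theorem \ref{t:ds}(c), there is a $K\cap L$-map $\iota:E\to\xi$ with $\iota(v)(x_0)=\langle v,v_L\rangle$. Put $u(k)=\iota(k^{-1}v_H)$. Then $u\in I(\xi)$ has $K$-type $\mu$, and \eqref{e:value} gives $\Pt u(x_0)=\langle v_H,v_L\rangle\ne0$.

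By Lemma \ref{l:L2} and \eqref{e:eigen}, $\Pt u$ lies in the sum of the $A_{\Lambda'}$ with $\Lambda'$ conjugate to $\Lambda$. Suppose that the $K$-type $\mu$ occurs in $A_{\Lambda'}$. By Theorem \ref{t:ds}(b),
$$
\Lambda+\rho_\Lambda=\Lambda'+\rho_{\Lambda'}+\beta,
$$
where $\beta$ is a sum of $\Lambda'$-positive roots. The vectors $\Lambda+\rho_\Lambda$ and $\Lambda'+\rho_{\Lambda'}$ have the same length, so $\beta=0$ and $\Lambda'=\Lambda$. Thus $0\ne\Pt u\in A_\Lambda$. Since $A_\Lambda$ is irreducible, it is contained in $\Pt(I(\xi))$.
\end{proof}

\begin{Cor}\label{c:inj}
The transform $\Rt_Q$ is injective on $\cC_\ds(X)$.
\end{Cor}

\begin{proof}
If $\Rt_Q\phi=0$, then $\phi$ is orthogonal to all Poisson transforms by \eqref{e:poisson}.
\end{proof}

\section{Cusp forms and discrete series representations}

In this section we make the

\medskip\noindent
{\bf Assumption:} \emph{Every non-compact $\theta$-stable Cartan subspace is quasi-split.}
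\medskip

For each non-compact $\fb$ and each chamber in $\fa_\fb$ we choose an adapted subgroup $Q$. Up to conjugation by $K\cap H$, finitely many suffice.

\begin{Defi}
A function $\phi\in\cC(X)$ is a \emph{cusp form} if $\Rt_Q\phi=0$ for all the chosen $Q$. The space of cusp forms is denoted by $\cC_\cusp(X)$.
\end{Defi}

By Theorem \ref{t:conv}, this is a closed $G$-invariant subspace of $\cC(X)$.

\begin{Prop}\label{p:van}
If $Q$ is adapted to a non-compact $\fb$, then $\Rt_Q$ vanishes on $\cC_\ds(X)$.
\end{Prop}

\begin{proof}
By continuity it suffices to consider a $K$-finite $\phi\in\cC_\ds(X)$. It generates a $(\fg,K)$-module $W$ of finite length. The map $\psi\mapsto\Rt_Q\psi|_L$ factors through $W/\fn W$, on which the center of $\fl$ acts locally finitely. Hence $a\mapsto\Ht_Q\phi(la)$ is an exponential polynomial on $A_\fb$ for every $l\in X_L^1$.

We have $|\phi|\le C\Theta e^{-\kappa\tau}$ for some $\kappa>0$. Choose $\lambda\in\fa_\fb^{*+}$ so small that Theorem \ref{t:conv}(b) applies. Then $a\mapsto a^{-\lambda}\Ht_Q\phi(la)$ is integrable for almost all $l$. An integrable exponential polynomial on a non-zero vector space vanishes. So $\Rt_Q\phi=0$ on $L$. The same holds for the $K$-translates of $\phi$, and $G=KLN$.
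\end{proof}

\begin{Prop}\label{p:detect}
Let $Q$ be adapted to a non-compact $\fb$ and a chamber, and let $\phi\in\cC(X)_\vartheta$. If $\Rt_Q\phi=0$, then $e(\psi:\lambda)\phi=0$ for all $K\cap M$-finite $\psi\in\cC_\ds(X_M)$ and generic $\lambda\in i\fa_\fb^*$.
\end{Prop}

\begin{proof}
Proposition \ref{p:span} applies to $X_M$ and $Q\cap M$. We may therefore assume that $\psi=\Pt u$, where $u:K\cap M\to\xi$ and $\xi$ is an irreducible subrepresentation of $L^2(X_L^1)$.

Let $E$ be the finite dimensional space of functions $K\to\xi$ of type $\vartheta$ in the representation induced from $K\cap L$. For $f\in\cC(X)_\vartheta$ define $F_f:A_\fb\to E$ by
$$
\langle F_f(a)(k),\eta\rangle=\int_{X_L^1}\delta(la)\,\Rt_Qf(kla)\,\overline{\eta(l)}\,dl ,
$$
for $K\cap L$-finite $\eta\in\xi$. By Theorem \ref{t:conv}(a),
\begin{equation}\label{e:temp}
f\mapsto\int_{A_\fb}\|F_f(a)\|\,(1+|\log a|)^{-d}\,da
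\end{equation}
is a continuous seminorm on $\cC(X)_\vartheta$.

Now let $f\in C_c^\infty(X)_\vartheta$. The functions $\eta$ are bounded by multiples of $\Theta_Le^{-\varepsilon\tau_L^1}$ for some $\varepsilon>0$. By Theorem \ref{t:conv}(b), the transform
$$
\widehat F_f(\lambda)=\int_{A_\fb}F_f(a)\,a^{-\lambda}\,da
$$
converges and is holomorphic for $\Re\lambda\in\fa_\fb^{*+}$. Replacing $k$ by an element of $G$ in its definition, we may view $\widehat F_f(\lambda)$ as a vector in a representation induced from $Q$. The inducing representation is $\xi$, twisted by $\lambda$ and a fixed real character.

Let $\Re\lambda$ be far in $\fa_\fb^{*+}$. Insert \eqref{e:poisson}, for the space $X_M$, into \eqref{e:eis} and apply Lemma \ref{l:fub}. All integrals converge absolutely, by the remark following \eqref{e:eis}. Moving $la$ past $n'$ turns the product of $a^{\rho_P}$ and the character $\delta$ of $Q\cap M$ into the character $\delta$ of $Q$. We obtain
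\begin{equation}\label{e:factor}
e(\psi:\lambda)f=\int_{K\cap M}\big\langle\big(A(\lambda)\widehat F_f(\lambda)\big)(k),u(k)\big\rangle\,dk .
\end{equation}
Here $A(\lambda)$ is integration over $N'$, that is, the standard intertwining operator from $Q$ to $LN_MN_P$. All roots of $\fn_{-,+}$ are positive on the chamber, so its defining integral converges in this range. By \cite{VW}, it extends to a meromorphic $\mathrm{End}(E)$-valued function on $\fa_{\fb\C}^*$. Hence \eqref{e:factor} holds on the whole tube over $\fa_\fb^{*+}$. We write its right side as $\ell(\lambda)\widehat F_f(\lambda)$, where $\ell$ is a meromorphic $E^*$-valued function independent of $f$.

Let $\Omega\subset i\fa_\fb^*$ be a dense open set on which $\ell$ is regular and Theorem \ref{t:pl}(a) holds. Let $\alpha\in C_c^\infty(\Omega)$ and $\lambda_0\in\fa_\fb^{*+}$. Integrate \eqref{e:factor} at $\nu+s\lambda_0$ against $\alpha(\nu)$, and let $s\downarrow0$. For $0\le s\le1$ we have $a^{-s\lambda_0}\le1+a^{-\lambda_0}$. Dominated convergence, using \eqref{e:temp}, therefore gives
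$$
\int_\Omega\alpha(\nu)\,e(\psi:\nu)f\,d\nu=\int_{A_\fb}\beta(a)F_f(a)\,da,
\qquad\beta(a)=\int_\Omega\alpha(\nu)\ell(\nu)a^{-\nu}\,d\nu .
$$
The function $\beta$ is rapidly decreasing, so both sides are continuous in $f\in\cC(X)_\vartheta$. By density the identity holds for $f=\phi$. Since $F_\phi=0$ and $\alpha$ is arbitrary, the result follows.
\end{proof}

\begin{Thm}\label{t:main}
Assume that every non-compact $\theta$-stable Cartan subspace of $\fq$ has a quasi-split centralizer. Then
$$
\cC_\cusp(X)=\cC_\ds(X).
$$
In particular, the space of cusp forms does not depend on the choice of the adapted subgroups.
\end{Thm}

\begin{proof}
Proposition \ref{p:van} gives $\cC_\ds(X)\subset\cC_\cusp(X)$. For the converse, note that the $K$-finite cusp forms are dense in $\cC_\cusp(X)$. They lie in $\cC_\ds(X)$ by Proposition \ref{p:detect} and Theorem \ref{t:pl}(b).
\end{proof}

\begin{Cor}
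Assume that the centralizers of all $\theta$-stable Cartan subspaces, compact or not, are quasi-split and non-abelian. Then all adapted parabolic subgroups are proper, and every $\phi\in\cC(X)$ is determined by its transforms $\Rt_Q\phi$.
\end{Cor}

\begin{proof}
Here $Y$ is not central, so the subgroups are proper. Combine Theorem \ref{t:main} with Corollary \ref{c:inj}.
\end{proof}

\section{A counterexample}

Let $G=\SO(n,3)_e$, and let $X$ be the space of oriented negative definite planes in $\R^{n,3}$. Thus $H=\SO(n,1)_e\times\SO(2)$. For $n\geq2$, both the rank and the split rank of $X$ equal two, while $K/K\cap H=S^2$. Hence $\cC_\ds(X)=0$. The complexified centralizer of a Cartan subspace $\fb$ is $\fb_\C\oplus\mathfrak{so}(n-1,\C)$. So Theorem \ref{t:main} applies for $n=2,3$. In the rest of this section, $n\ge4$.

By a \emph{horosphere} we mean an orbit $N_Qx$, where $Q$ is any proper parabolic subgroup and $x$ is any point of $X$. It is called \emph{tempered} if every Schwartz function is absolutely integrable over it, for the invariant measure. By the Banach--Steinhaus theorem, the integral of $|\phi|$ is then a continuous seminorm on $\cC(X)$.

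\begin{Thm}\label{t:nogo}
For $n\ge4$ there is a non-zero $\phi\in\cC(X)$ whose integral over every tempered horosphere vanishes.
\end{Thm}

The maximal parabolic subgroups are the stabilizers of the isotropic subspaces $U$ of dimension $1$, $2$ or $3$. We first examine the horosphere determined by such a subspace $U$ and a plane $\Pi\in X$.

\begin{Lemma}\label{l:div}
If $\dim U=1$ and $U\not\subset\Pi^\perp$, the horosphere is not tempered.
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_{n+3}$ be the standard basis, with the last three vectors negative. We may assume that $\Pi$ is spanned by $e_{n+2},e_{n+3}$ and that $U$ is spanned by $\ell=e_1+e_{n+3}$.

In polar coordinates $t_1\ge t_2\ge0$ on $X$ we have $\rho=(\frac{n+1}2,\frac{n-1}2)$. Let $w_1,w_2$ be an orthonormal basis of a variable plane. The Euclidean norms $(\|w_1\|^2+\|w_2\|^2)^{1/2}$ and $\|w_1\wedge w_2\|$ are comparable to $e^{t_1}$ and $e^{t_1+t_2}$. Hence
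$$
\phi=(\|w_1\|^2+\|w_2\|^2)^{-(1+\varepsilon)/2}\,\|w_1\wedge w_2\|^{-(n-1)/2}
$$
is a Schwartz function for every $\varepsilon>0$.

The horosphere is parametrized by $v$ in the span $\R^{n-1,2}$ of $e_2,\dots,e_{n+2}$, with Lebesgue measure. The plane corresponding to $v$ has the basis
$$
w_1=e_{n+3}-v+\tfrac12\langle v,v\rangle\ell,\qquad w_2=e_{n+2}-\langle e_{n+2},v\rangle\ell .
$$
Consider the set on which $\|v\|\le R$, $|\langle v,v\rangle|\le R$ and $|\langle e_{n+2},v\rangle|\le1$. It contains a unit neighborhood of a piece of the light cone in $\R^{n-1,1}$ of size comparable to $R$, so its volume is at least $cR^{n-1}$. On this set $\|w_1\|=O(R)$ and $\|w_2\|=O(1)$, so $\phi\ge cR^{-(n+1)/2-\varepsilon}$. Since $n-1>(n+1)/2$, the integral diverges for small $\varepsilon$.
\end{proof}

\begin{Lemma}\label{l:inv}
In all other cases, the invariant measure of the horosphere is invariant under $K'N'$. Here $L'N'$ is a parabolic subgroup and $K'$ is a maximal compact subgroup of the identity component of $L'$.
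\end{Lemma}

\begin{proof}
Put $U_0=U\cap\Pi^\perp$. Since $\Pi^\perp$ has signature $(n,1)$, we have $\dim U_0\le1$. Choose a complement $U_1$ of $U_0$ in $U$, of dimension $k$. It projects isomorphically onto a subspace $\Pi_1\subset\Pi$, and onto a positive definite subspace $E_1\subset\Pi^\perp$ orthogonal to $U_0$. Let $U_0'\subset\Pi^\perp\cap E_1^\perp$ be isotropic and dual to $U_0$. Then
$$
\R^{n,3}=(U_0\oplus U_0')\oplus(E_1\oplus\Pi_1)\oplus W,\qquad W=(W\cap\Pi)\oplus(W\cap\Pi^\perp).
$$
Let $L'N'$ be the stabilizer of the flag $U_0\subset U$. The Lie algebra of $L'$ is $\mathfrak{gl}(U_0)\oplus\mathfrak{gl}(U_1)\oplus\mathfrak{so}(W)$.

The quotient $N'/N_Q=\mathrm{Hom}(U_1,U_0)$ is realized by unipotent elements of $\SO(\Pi^\perp)$, which fix $\Pi$. So the horosphere is also the $N'$-orbit of $\Pi$.

The stabilizer of $\Pi$ in $L'$ contains $\SO(k)$, acting diagonally on $E_1\oplus\Pi_1$. It also contains the identity component of $\SO(W\cap\Pi)\times\SO(W\cap\Pi^\perp)$. If $\dim U_0=1$, then $W\cap\Pi^\perp$ is positive definite. If $U_0=0$, then $k=2$ by hypothesis, so $W\cap\Pi=0$. In both cases this stabilizer contains a group $K'$ as required.
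\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nogo}]
Every horosphere is fibered by mutually congruent horospheres of a maximal parabolic subgroup. If it is tempered, then so are the fibers, by the Sobolev inequality in the transversal directions. By Fubini's theorem and Lemma \ref{l:div}, it suffices to treat the tempered horospheres of Lemma \ref{l:inv}. These fall into finitely many $G$-orbits.

Let $T$ be the integral over one of them, and put $F_\phi(g)=T(\phi(g\,\cdot\,))$. The action of $G$ on $\cC(X)$ has moderate growth. Hence
\begin{equation}\label{e:growth}
|F_\phi(g)|\le\|g\|^c\,p(\phi),
\end{equation}
where the constant $c$ and the continuous seminorm $p$ do not depend on $\phi$.

For fixed $g$, the function $l\mapsto F_\phi(gl)$ lives on the Riemannian symmetric space $L'_e/K'$. By $N'$-invariance, the Casimir operator $\Omega$ of $G$ acts on it as $\Delta+Z$. Here $\Delta$ is the Laplace--Beltrami operator and $Z$ is an invariant vector field along the center.

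The space $X$ has a Cartan subspace with $\dim\fa_\fb=1$, for which $X_M=\SO(n-1,2)_e/\SO(n-1,1)_e$. The discrete series of $X_M$ has parameters $\Lambda$ of arbitrarily large length. By Theorem \ref{t:pl}(c) there is, for each such $\Lambda$, a non-zero wave packet $\phi=\phi_\alpha$ with $\alpha$ compactly supported. The normalized Fourier transform of \cite{BS} is analytic in $\lambda$, so we may take the support of $\alpha$ in $\{|\lambda|\le1\}$. The operator $\Omega$ multiplies $\alpha$ by
$$
\omega(\lambda)=|\Lambda|^2-|\lambda|^2-\mathrm{const}.
$$
Let $\omega_0$ be the minimum of $\omega$ on $\{|\lambda|\le1\}$, and put $\phi^s=\phi_{e^{-s\omega}\alpha}$ for $s\geq0$. Continuity of the wave packet map gives
$$
p(\phi^s)\le C(1+s)^me^{-s\omega_0}.
$$

For $0\le r\le s$, the function $(r,l)\mapsto F_{\phi^{s-r}}(gl)$ solves the heat equation for $\Delta+Z$. By \eqref{e:growth} it grows at most exponentially, so it is given by the heat kernel applied to its initial value. The heat kernel at time $s$ integrates $\|l\|^c$ to at most $Ce^{c's}$, where $c'$ depends only on $c$ and $L'$. Therefore
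$$
|F_\phi(g)|\le C_g\,e^{c's}\,p(\phi^s)\le C'_g\,(1+s)^m\,e^{(c'-\omega_0)s}.
$$
Choose $\Lambda$ so large that $\omega_0$ exceeds each of the finitely many constants $c'$. Letting $s\to\infty$ gives $F_\phi=0$ for every $T$.
\end{proof}

\begin{Rem}
For $n=4$, the Cartan subspace with $\dim\fa_\fb=2$ has centralizer $\fb\oplus\mathfrak{so}(2,1)$, which is quasi-split. By Theorem \ref{t:conv}, the integrals for the $\fh$-compatible minimal parabolic subgroups adapted to it converge. So convergence of these integrals does not guarantee a notion of cusp forms in higher rank. The obstruction comes from the intermediate series, whose Cartan subspace has centralizer $\fb\oplus\mathfrak{so}(3)$.
\end{Rem}

\begin{thebibliography}{BKS2}
\small
\bibitem[AFS]{AFS} N.~B. Andersen, M. Flensted-Jensen and H. Schlichtkrull, Cuspidal discrete series for semisimple symmetric spaces, \emph{J. Funct. Anal.} 263 (2012), 2384--2408.
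\bibitem[At]{At} M.~F. Atiyah, Resolution of singularities and division of distributions, \emph{Comm. Pure Appl. Math.} 23 (1970).
\bibitem[B]{B} E.~P. van den Ban, Asymptotic behaviour of matrix coefficients related to reductive symmetric spaces, \emph{Indag. Math.} 49 (1987).
\bibitem[BK]{BK} E.~P. van den Ban and J.~J. Kuit, Cusp forms for reductive symmetric spaces of split rank one, arXiv:1511.05793.
\bibitem[BKS1]{BKS1} E.~P. van den Ban, J.~J. Kuit and H. Schlichtkrull, The notion of cusp forms for a class of reductive symmetric spaces of split rank 1, \emph{Kyoto J. Math.} 59 (2019), 471--513.
\bibitem[BKS2]{BKS2} E.~P. van den Ban, J.~J. Kuit and H. Schlichtkrull, $K$-invariant cusp forms for reductive symmetric spaces of split rank one, arXiv:1806.08248.
\bibitem[BS]{BS} E.~P. van den Ban and H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space I, II, \emph{Invent. Math.} 161 (2005).
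\bibitem[CD]{CD} J. Carmona and P. Delorme, Transformation de Fourier sur l'espace de Schwartz d'un espace sym\'etrique r\'eductif, \emph{Invent. Math.} 134 (1998).
\bibitem[D1]{D1} P. Delorme, Int\'egrales d'Eisenstein pour les espaces sym\'etriques r\'eductifs: temp\'erance, majorations. Petite matrice $B$, \emph{J. Funct. Anal.} 136 (1996).
\bibitem[D2]{D2} P. Delorme, Formule de Plancherel pour les espaces sym\'etriques r\'eductifs, \emph{Ann. of Math.} 147 (1998).
\bibitem[F1]{F1} M. Flensted-Jensen, Spherical functions on a real semisimple Lie group. A method of reduction to the complex case, \emph{J. Funct. Anal.} 30 (1978).
\bibitem[F2]{F2} M. Flensted-Jensen, Discrete series for semisimple symmetric spaces, \emph{Ann. of Math.} 111 (1980).
\bibitem[FK]{FK} M. Flensted-Jensen and J.~J. Kuit, Cuspidal integrals and subseries for $\SL(3)/K_\epsilon$, arXiv:1802.00907.
\bibitem[GGV]{GGV} I.~M. Gelfand, M.~I. Graev and N.~Ya. Vilenkin, \emph{Generalized Functions, Vol.~5}, Academic Press, 1966.
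\bibitem[HC]{HC} Harish-Chandra, Harmonic analysis on real reductive groups I, \emph{J. Funct. Anal.} 19 (1975).
\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem[Hi]{Hi} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, \emph{Ann. of Math.} 79 (1964).
\bibitem[Kr]{Kr} B. Kr\"otz, Radon transform on real symmetric varieties: kernel and cokernel, arXiv:0705.1827.
\bibitem[OM]{OM} T. Oshima and T. Matsuki, A description of discrete series for semisimple symmetric spaces, \emph{Adv. Stud. Pure Math.} 4 (1984).
\bibitem[S]{S} H. Schlichtkrull, The Langlands parameters of Flensted-Jensen's discrete series for semisimple symmetric spaces, \emph{J. Funct. Anal.} 50 (1983).
\bibitem[V1]{V1} D.~A. Vogan, \emph{Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.
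\bibitem[V2]{V2} D.~A. Vogan, Irreducibility of discrete series representations for semisimple symmetric spaces, \emph{Adv. Stud. Pure Math.} 14 (1988).
\bibitem[VW]{VW} D.~A. Vogan and N.~R. Wallach, Intertwining operators for real reductive groups, \emph{Adv. Math.} 82 (1990).
\end{thebibliography}

\end{document}
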